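\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{IntroThm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\SH}{{\mathcal{SH}}}
\newcommand{\SHS}{{\mathcal{SH}_{S^1}(k)}}
\newcommand{\DMe}{{DM^{\mathrm{eff}}(k)}}
\newcommand{\DMm}{{DM^{\mathrm{eff}}_-(k)}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\Ztr}{{\Z_{\mathrm{tr}}}}
\newcommand{\Nis}{{\mathrm{Nis}}}
\newcommand{\sHom}{{\mathcal{H}om}}
\DeclareMathOperator{\EM}{EM}
\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\Sym}{Sym}
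\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Slices and symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that in characteristic zero the positive slices of a motivic $S^1$-spectrum are effective motives. This gives a short proof of Levine's theorems on slices and transfers.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Voevodsky's slice tower \cite{VoevOpen} filters a motivic spectrum according to its divisibility by $\P^1$. Let $k$ be a field of characteristic zero. The slices of a $\P^1$-spectrum over $k$ are known to be motives, by work of Voevodsky \cite{VoevZero}, Levine \cite{LevineHC}, R\"ondigs--{\O}stv{\ae}r \cite{RO} and Pelaez \cite{Pelaez}. The tower also makes sense in the category $\SHS$ of $S^1$-spectra, and Levine \cite{LevineST} asked when a slice $s_nE$ in this category lies in the image of the Eilenberg--Mac\,Lane functor
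\[
\EM:\DMe\to\SHS.
\]
He showed by an example that $s_0E$ need not do so. For $n\ge1$, he proved that $s_nE$ has a filtration whose layers do. We will see that the filtration can be dispensed with.

\begin{IntroThm}\label{IntroThm:Main} For each $n\ge1$ there are a functor $\Mot_n:\SHS\to\DMe$ and an isomorphism
\[
s_nE\cong\EM(\Mot_nE),
\]
natural in $E\in\SHS$.
\end{IntroThm}

The two main results of \cite{LevineST} follow in a few lines. We state them under their original numbers.

\begin{IntroThm}\label{IntroThm:Tower} For $n\ge1$ and $E\in\SHS$, there is a tower in $\SHS$
\[
\ldots\to\rho_{\ge p+1}s_nE\to\rho_{\ge p}s_nE\to\ldots\to s_nE\qquad(p\in\Z)
\]
such that:
\begin{enumerate}
\item it depends functorially on $E$;
\item the cofiber of $\rho_{\ge p+1}s_nE\to\rho_{\ge p}s_nE$ is naturally isomorphic to $\EM$ of a homotopy invariant complex of presheaves with transfers in $\DMm$;
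\item for $X\in\Sm/k$, the group $\pi_j(\rho_{\ge p}s_nE(X))$ maps isomorphically to $\pi_j(s_nE(X))$ if $p\le j$, and is zero if $p>j+\dim X$.
\end{enumerate}
\end{IntroThm}

By (3), the associated spectral sequence always converges strongly; in \cite{LevineST} this requires a connectivity hypothesis.

\begin{IntroThm}\label{IntroThm:Loops} For $E\in\SHS$, the spectrum $s_0\Omega_{\P^1}E$ is naturally $\EM$ of an effective motive. In particular it is a presheaf with transfers with values in the stable homotopy category, and its homotopy sheaves are homotopy invariant sheaves with transfers.
\end{IntroThm}

Levine builds the transfers by hand. He defines co-transfer maps on $\P^1$, proves that they are compatible with composition, ramified specialization and supports, and then uses moving lemmas to let them act on cycle complexes. Bachmann--Yakerson \cite{BY} and Bachmann \cite{Bachmann} continued in this direction, comparing the hearts of the categories of $n$-effective $S^1$- and $\P^1$-spectra.

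We construct no transfers. We show instead that freely adding them to an $n$-effective spectrum, $n\ge1$, changes it only by an $(n+1)$-effective one (theorem~\ref{thm:Unit}). After filtering correspondences by degree, this comes down to an elementary fact: for $d\ge2$, the variety $\Sym^d(\A^n\times X)$ can be cut into pieces of the form $\A^{n+1}\times B$.

The closest earlier argument is Voevodsky's computation of the zero slice of the sphere \cite{VoevZero}. The filtration by degree, the passage from effective cycles to all cycles, and the use of the barycenter all come from there. Voevodsky treats $\Sym^d$ of a sphere, by equivariant homotopy theory and an induction over stabilizer subgroups. Asok--Bachmann--Hopkins \cite{ABH} refine that analysis in proving their Freudenthal suspension theorem. It is likely that theorem~\ref{IntroThm:Main} can also be extracted from their work, at least for $n\ge2$, but that work uses the norm residue theorem and motivic infinite loop space theory. Our contribution is to replace the equivariant analysis with descent for blow-ups and an observation of Totaro \cite[lemma 4.4]{Goettsche}, made originally in the Grothendieck ring of varieties. This handles every $X$ at once, which is what theorem~\ref{IntroThm:Main} needs.

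The proofs of theorems~\ref{IntroThm:Main} and~\ref{IntroThm:Tower} rest on the basic properties of $\SHS$ and $\DMe$, on resolution of singularities, on descent for smooth blow-ups, and on the description of effective correspondences by symmetric powers. Theorem~\ref{IntroThm:Loops} uses in addition the de-looping formula of \cite{LevineHC}, as does Levine's proof. No result of \cite{LevineST} is used. In section~\ref{sec:Cycles}, which is not needed for the three theorems, we also recover the particular tower that Levine constructs.

\ \\
{\bf Notation and conventions}.
Throughout, $k$ has characteristic zero. A {\em variety} is a reduced quasi-projective $k$-scheme, and closed subsets carry the reduced structure. We regard $\SHS$ as the Nisnevich and $\A^1$-localization of presheaves of spectra on $\Sm/k$. We use the usual enhancements of $\SHS$ and $\DMe$ to form functorial cofibers and homotopy colimits. A pointed presheaf and its suspension spectrum in $\SHS$ are denoted by the same symbol. We describe presheaves by their sections over connected schemes; this suffices, since a map that is bijective on such sections is a Zariski-local isomorphism.

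An object of $\SHS$ is {\em $n$-effective} if it lies in the localizing subcategory generated by all $\Sigma^n_{\P^1}F$, $F\in\SHS$. This subcategory is closed under homotopy colimits. The universal map from an $n$-effective object to $E$ is $f_nE\to E$, and $s_nE$ is the cofiber of $f_{n+1}E\to f_nE$. We use the same terms in $\DMe$, with the twist $(n)[2n]$ in place of $\Sigma_{\P^1}^n$.

\section{Closed pairs}\label{sec:Pairs}
We recall two facts from Morel--Voevodsky \cite[\S 3.2]{MV}. The first is that $\P^m/\P^{m-1}\cong(\P^1)^{\wedge m}$. The second is {\em purity}, in the following form. Let $C$ be a closed subset of $T\in\Sm/k$, and stratify it by smooth connected subschemes $C_i$ with trivial normal bundles, of rank $c_i$. Then $T/(T\setminus C)$ is an iterated extension of the objects $\Sigma^{c_i}_{\P^1}C_{i+}$.

\begin{lem}\label{lem:Generators} The localizing subcategory of $n$-effective spectra is generated by the objects $\Sigma^n_{\P^1}X_+$ with $X$ smooth and projective.
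\end{lem}

\begin{proof} As $\Sigma_{\P^1}$ preserves homotopy colimits, we may take $n=0$. Let $\sC$ be the localizing subcategory generated by these objects. It is stable under $\Sigma_{\P^1}$, since $\P^1\times X$ is again smooth and projective. We show that $T_+\in\sC$ for all $T\in\Sm/k$, by induction on $\dim T$. By Hironaka \cite{Hironaka}, $T$ shares a dense open subscheme $U$ with some smooth projective $X$. By purity and induction, $X/U$ and $T/U$ are in $\sC$. Hence so are $U_+$ and $T_+$.
\end{proof}

The {\em scdh topology} on $\Sm/k$ is generated by the Nisnevich covers and the covers $\{\mathrm{Bl}_CT\to T,\ C\to T\}$, with $C\subset T$ smooth and closed. By a theorem of Voevodsky \cite{Voevcd,Voevcdh}, a presheaf of spectra satisfies scdh descent if it sends elementary Nisnevich squares and smooth blow-up squares to homotopy cartesian squares; see \cite[example 3.2(2), theorem 3.4]{CHSW} for this formulation. Smooth blow-up squares are homotopy cocartesian in $\SHS$ \cite[\S3, proposition 2.29, remark 2.30]{MV}, so the theorem applies to every fibrant motivic $S^1$-spectrum. Consequently:
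\begin{equation}\label{eqn:Descent}
\parbox{0.8\textwidth}{\em A map of pointed presheaves which induces an isomorphism of scdh sheaves is an isomorphism in $\SHS$.}
\end{equation}

A {\em closed pair} $(V,Z)$ consists of a projective variety $V$, possibly singular, and a closed subset $Z$. We write $V/Z$ for the quotient $V_+/Z_+$ of the presheaves that they represent on $\Sm/k$. Apart from the base-point, its sections over a connected $U$ are the morphisms $U\to V$ that send the generic point into $V\setminus Z$.

\begin{lem}\label{lem:Excision} Let $(V,Z)$ and $(V',Z')$ be closed pairs with $V\setminus Z\cong V'\setminus Z'$. Then $V/Z\cong V'/Z'$ in $\SHS$.
\end{lem}

\begin{proof} Compare both pairs with the closure in $V\times V'$ of the graph of the given isomorphism. This reduces us to the case of a morphism $f:V'\to V$ with $f^{-1}(Z)=Z'$ that is an isomorphism over $V\setminus Z$. The map $V'/Z'\to V/Z$ is then injective, since a morphism from a connected smooth scheme to $V'$ is determined by its restriction to the generic point.

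By \eqref{eqn:Descent}, it remains to show that a morphism $g:U\to V$, with $U$ smooth and connected, scdh-locally either factors through $Z$ or lifts to $V'$. We use induction on $\dim U$. If $g$ does not factor through $Z$, it defines a rational map from $U$ to $V'$. By Hironaka, this becomes a morphism after a sequence of blow-ups $U_r\to\ldots\to U_0=U$ with smooth, nowhere dense centers. Now $U_r$ and the centers form an scdh cover of $U$. On $U_r$ the map $g$ lifts, and the induction hypothesis applies to the centers.
\end{proof}

\begin{lem}\label{lem:Fibration} Let $(V,Z)$ be a closed pair and $f:V\setminus Z\to B$ a morphism of varieties. Suppose that the reduced fiber of $f$ over each point $b\in B$, closed or not, is isomorphic to $\A^m_{k(b)}$. Then $V/Z$ is $m$-effective.
\end{lem}

\begin{proof} We use noetherian induction on $B$. If $B$ is empty, then $V/Z=*$. Otherwise, spreading out from a generic point gives a non-empty open $B^\circ\subset B$ with $f^{-1}(B^\circ)\cong\A^m\times B^\circ$. Put $V_1=V\setminus f^{-1}(B^\circ)$. We have a cofiber sequence
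\[
V_1/Z\to V/Z\to V/V_1,
\]
whose first term is $m$-effective by induction. Let $\bar B$ be a projective closure of $B^\circ$, with boundary $D$. By lemma~\ref{lem:Excision},
\[
V/V_1\cong(\P^m\times\bar B)/(\P^{m-1}\times\bar B\cup\P^m\times D)\cong(\P^m/\P^{m-1})\wedge(\bar B/D),
\]
and this is $m$-effective as well.
\end{proof}

\section{Symmetric powers}\label{sec:Sym}
The following lemma is Totaro's observation, in the form that we need.

\begin{lem}\label{lem:Totaro} Let $Y$ be a variety and let $\pi:\Sym^d(\A^1\times Y)\to\Sym^dY$ be the projection. The reduced fiber of $\pi$ over a point with residue field $F$ is isomorphic to $\A^d_F$.
\end{lem}

\begin{proof} Over $\bar F$, the point is a Galois-invariant cycle $\sum_y m_y\,y$ of degree $d$, with distinct $y\in Y(\bar F)$. The reduced preimage of the fiber in $(\A^1\times Y)^d_{\bar F}$ is a disjoint union of copies of $\A^d$. The symmetric group $\mathfrak S_d$ permutes these transitively, with stabilizer $\prod_y\mathfrak S_{m_y}$. Taking invariants is exact in characteristic zero, so the quotient of this preimage by $\mathfrak S_d$ is a reduced closed subscheme of $\Sym^d(\A^1\times Y)_{\bar F}$. The reduced geometric fiber is therefore
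\[
\prod_y\Sym^{m_y}\A^1_{\bar F}\cong\A^d_{\bar F},
\]
with coordinates the elementary symmetric functions $e_{y,j}$, $1\le j\le m_y$. An element $\sigma\in\Gal(\bar F/F)$ sends $e_{y,j}$ to $e_{\sigma y,j}$. By Galois descent, the $\bar F$-span of the $e_{y,j}$ has an invariant basis, and this basis identifies the reduced fiber with $\A^d_F$.
\end{proof}

\begin{prop}\label{prop:Sym} Let $X$ be a projective variety and let $n,d\ge1$. Put $V=\P^n\times X$ and $Z=\P^{n-1}\times X$, and let $Z_d\subset\Sym^dV$ be the closed subset of cycles that meet $Z$. Then $(\Sym^dV)/Z_d$ is $(n+d-1)$-effective.
\end{prop}

\begin{proof} The complement of $Z_d$ is $\Sym^d(\A^1\times Y)$, where $Y=\A^{n-1}\times X$. The group $\A^{n-1}$ acts on $Y$ by translation, and the maps
\[
\Sym^d(\A^1\times Y)\xrightarrow{\pi}\Sym^dY\xrightarrow{c}\A^{n-1},\qquad c\Big(\sum_{i=1}^d(a_i,x_i)\Big)=\frac1d\sum_{i=1}^d a_i,
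\]
are equivariant. With $B=c^{-1}(0)$, translation thus gives an isomorphism
\[
\Sym^d(\A^1\times Y)\cong\A^{n-1}\times\pi^{-1}(B).
\]
By lemma~\ref{lem:Totaro}, the reduced fibers of the resulting map to $B$ are affine spaces of dimension $n-1+d$. Now apply lemma~\ref{lem:Fibration}.
\end{proof}

\section{Adding transfers}\label{sec:Unit}
We first recall the standard properties of motives that we use; see \cite[lectures 13, 14]{MVW}, and \cite{BV} for unbounded complexes. The category $\DMe$ consists of those objects of the derived category of Nisnevich sheaves with transfers whose homology sheaves $\sH_p$ are homotopy invariant. Its cohomologically bounded above part is $\DMm$. The Suslin complexes $M(X)=C_*\Ztr(X)$, $X\in\Sm/k$, are compact generators of $\DMe$, and
\[
\pi_j(\EM(P)(X))=\mathbb H^{-j}(X_\Nis,P)=\Hom(M(X)[j],P).
\]
In particular $\EM$ preserves direct sums. It has a monoidal left adjoint $M$, with $M(X_+)=M(X)$ and $M(\Sigma_{\P^1}E)=M(E)(1)[2]$.

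For a presheaf of abelian groups $G$, let $HG$ be the presheaf of Eilenberg--Mac\,Lane spectra. The map $G\to C_*G$ induces an $\A^1$-weak equivalence of presheaves of spectra. Hence $\EM(M(X))\cong H\Ztr(X)$ in $\SHS$, and the unit of the adjunction at $X_+$ is induced by sending a morphism to its graph.

We also use the theorem of Suslin--Voevodsky \cite[theorem 6.8]{SV}: in characteristic zero, for $V$ quasi-projective and $U$ smooth and connected, effective finite correspondences of degree $d$ from $U$ to $V$ correspond to morphisms $U\to\Sym^dV$, naturally in $U$.

\begin{thm}\label{thm:Unit} Let $n\ge1$ and let $E\in\SHS$ be $n$-effective. Then the cofiber of the unit $E\to\EM(M(E))$ is $(n+1)$-effective.
\end{thm}

\begin{proof} The objects $E$ for which this cofiber is $(n+1)$-effective form a localizing subcategory. By lemma~\ref{lem:Generators}, we may take $E$ to be the suspension spectrum of
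\[
A:=V/Z,\qquad V=\P^n\times X,\quad Z=\P^{n-1}\times X,
\]
with $X$ smooth and projective. The unit is then the graph map $\Sigma_s^\infty A\to HG$, where $G=\Ztr(V)/\Ztr(Z)$. For connected $U$, the group $G(U)$ is free on the elementary correspondences from $U$ to $V$ that are not contained in $U\times Z$. Let $N(U)\subset G(U)$ be the free commutative monoid on the same basis.

\smallskip\noindent
{\em Step 1: $N/A$ is $(n+1)$-effective.} Let $N_d\subset N$ be the image of the presheaf of effective correspondences of degree at most $d$. Then $N_1=A$ and $N=\bigcup_dN_d$. A morphism $g:U\to\Sym^dV$ defines an element of $N_d(U)$. This element lies in $N_{d-1}(U)$ exactly when the correspondence has a component in $U\times Z$, that is, when $g$ sends the generic point of $U$ into $Z_d$. The remaining $g$ correspond bijectively to $N_d(U)\setminus N_{d-1}(U)$. Thus
\[
N_d/N_{d-1}\cong(\Sym^dV)/Z_d.
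\]
For $d\ge2$ this is $(n+1)$-effective by proposition~\ref{prop:Sym}. Hence so is $N/A$.

\smallskip\noindent
{\em Step 2: passage to spectra.} For a finite pointed set $K$, let $K\otimes N$ be the sum of copies of $N$ indexed by $K\setminus\{*\}$, and define $K\otimes G$ likewise. These are functorial in $K$, as are the inclusions
\[
K\wedge A\subset K\otimes N\subset K\otimes G.
\]
The first of these is the inclusion $A\subset N$ formed for the variety $(K\setminus\{*\})\times X$ in place of $X$. By step 1, its cofiber is $(n+1)$-effective. Apply this in each degree of the simplicial sphere $S^i=(\Delta^1/\partial\Delta^1)^{\wedge i}$. Since realization is a homotopy colimit, $(S^i\otimes N)/(S^i\wedge A)$ is $(n+1)$-effective.

For $i\ge1$, the map $S^i\otimes N\to S^i\otimes G$ is a weak equivalence on sections over each $U$. Indeed, it is the $i$-fold bar construction on $N(U)\to G(U)$. By passing to finite products and filtered colimits, we reduce to the fact that $B\N\to B\Z$ is a weak equivalence. Therefore
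\[
C_i:=(S^i\otimes G)/(S^i\wedge A)
\]
is $(n+1)$-effective for $i\ge1$. Finally, $S^i\otimes G$ is the $i$th space of $HG$. So the cofiber of $\Sigma_s^\infty A\to HG$ has $i$th space $C_i$, and is isomorphic to $\hocolim_{i\ge1}\Sigma_s^{-i}\Sigma_s^\infty C_i$. This is $(n+1)$-effective.
\end{proof}

\begin{cor}\label{cor:Effective} For $n\ge1$, the functor $\EM$ sends $n$-effective motives to $n$-effective spectra.
\end{cor}

\begin{proof} As $\EM$ is exact and preserves sums, it suffices to treat the generators $M(\Sigma^n_{\P^1}X_+)$. For these, the claim follows from theorem~\ref{thm:Unit}.
\end{proof}

\section{Slices as motives}\label{sec:Slices}
For $n\ge1$ and $E\in\SHS$, define
\[
\Mot_nE:=s_nM(f_nE)\in\DMe.
\]

\begin{proof}[Proof of theorem~\ref{IntroThm:Main}] The motive $P=M(f_nE)$ is $n$-effective, so we have a distinguished triangle $f_{n+1}P\to P\to s_nP$. Consider the composition
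\[
\varphi:f_nE\to\EM(P)\to\EM(s_nP).
\]
The first map has $(n+1)$-effective cofiber by theorem~\ref{thm:Unit}, and the second by corollary~\ref{cor:Effective}. Hence the fiber of $\varphi$ is $(n+1)$-effective. On the other hand, if $F\in\SHS$ is $(n+1)$-effective, then so is $M(F)$, and
\[
\Hom(F,\EM(s_nP))=\Hom(M(F),s_nP)=0.
\]
These two properties characterize the map $f_nE\to s_nE$ up to unique isomorphism. Thus $\varphi$ induces an isomorphism $s_nE\cong\EM(\Mot_nE)$, natural in $E$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{IntroThm:Tower}] Put $P=\Mot_nE$, and let $\tau_{\ge p}P$ be its canonical truncation, in homological indexing. This has homotopy invariant homology sheaves, so it lies in $\DMe$. Set
\[
\rho_{\ge p}s_nE:=\EM(\tau_{\ge p}P).
\]
By theorem~\ref{IntroThm:Main}, this is a tower over $s_nE$, functorial in $E$. Its $p$th layer is $\EM(\sH_p(P)[p])$, and $\sH_p(P)[p]$ is in $\DMm$. This proves (1) and (2).

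For (3), we have $\mathbb H^{-j}(X_\Nis,\tau_{<p}P)=0$ for $j\ge p$. Since $X_\Nis$ has cohomological dimension at most $\dim X$, we also have $\mathbb H^{-j}(X_\Nis,\tau_{\ge p}P)=0$ for $j<p-\dim X$.
\end{proof}

Write $\Omega P:=\sHom(\Z(1)[2],P)$ for $P\in\DMe$. Passing to right adjoints in $M(\Sigma_{\P^1}E)=M(E)(1)[2]$ gives
\begin{equation}\label{eqn:Loops}
\Omega_{\P^1}\EM(P)\cong\EM(\Omega P).
\end{equation}

\begin{proof}[Proof of theorem~\ref{IntroThm:Loops}] The de-looping formula \cite[theorem 7.4.2]{LevineHC} gives a natural isomorphism $s_0\Omega_{\P^1}E\cong\Omega_{\P^1}s_1E$. By theorem~\ref{IntroThm:Main} and \eqref{eqn:Loops}, we obtain
\[
s_0\Omega_{\P^1}E\cong\EM(Q),\qquad Q:=\Omega\Mot_1E.
\]
The value of $\EM(Q)$ on $X$ is the spectrum of maps from $M(X)$ to $Q$, which is functorial for finite correspondences. The $m$th homotopy sheaf of $\EM(Q)$ is $\sH_m(Q)$, a homotopy invariant sheaf with transfers.
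\end{proof}

\begin{rem} The hypothesis $n\ge1$ enters in proposition~\ref{prop:Sym}, where we split off a factor $\A^1$ from $\A^n\times X$. By the example in \cite[\S2]{LevineST}, it cannot be dropped from theorem~\ref{IntroThm:Main}.
\end{rem}

\section{Comparison with Levine's tower}\label{sec:Cycles}
We proved theorem~\ref{IntroThm:Tower} using the Postnikov tower of $\Mot_nE$. The tower in \cite{LevineST} is defined differently, by means of cycle complexes. We conclude by showing that it too comes from a tower of motives.

For a fibrant $S\in\SHS$ and $X\in\Sm/k$, let $S^{(n)}(X,m)$ be the filtered colimit of the spectra with supports $S^W(X\times\Delta^m)$. Here $W$ runs over the closed subsets that meet $X\times F$ in codimension at least $n$, for every face $F$ of $\Delta^m$. By \cite[theorem 7.1.1]{LevineHC}, there is a natural isomorphism
\begin{equation}\label{eqn:Coniveau}
|S^{(n)}(X,-)|\cong f_nS(X).
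\end{equation}
Levine's tower has the value $|\tau_{\ge p}(s_nE)^{(n)}(X,-)|$ on $X$, where the truncation is taken in each simplicial degree. Up to a shift by $p$, its layers are given by the complexes $\pi_p(s_nE)^{(n)}(X,*)$.

\begin{prop}\label{prop:Compare} Let $n\ge1$ and put $Q=\Omega^n\Mot_nE$. There is an isomorphism of towers
\[
|\tau_{\ge p}(s_nE)^{(n)}(X,-)|\cong\EM\big((\tau_{\ge p}Q)(n)[2n]\big)(X),
\]
natural in $E$. In particular, the complex $\pi_p(s_nE)^{(n)}(X,*)$ computes the hypercohomology of $X$ with coefficients in the motive $\sH_p(Q)(n)[2n]\in\DMm$.
\end{prop}

\begin{proof} Put $S=s_nE$ and $R_p=\EM((\tau_{\ge p}Q)(n)[2n])$. The evaluation map $Q(n)[2n]\to\Mot_nE$ induces a map $R_p\to S$.

The spectrum $\Omega^n_{\P^1}S\cong\EM(Q)$ is right orthogonal to the $1$-effective objects. By purity it is {\em birational}: it sends dense open immersions to weak equivalences. Its sectionwise truncation $\tau_{\ge p}\Omega^n_{\P^1}S$ is then birational too. This truncation therefore satisfies Nisnevich excision, because in an elementary Nisnevich square over a connected base either both open immersions are dense or the \'etale map is an isomorphism. So it agrees with $\EM(\tau_{\ge p}Q)$.

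Voevodsky's cancellation theorem \cite{VoevCanc} says that $P\to\Omega(P(1)[2])$ is an isomorphism for all $P\in\DMe$. Together with \eqref{eqn:Loops}, it now shows that
\begin{equation}\label{eqn:Cover}
\Omega^n_{\P^1}R_p\to\Omega^n_{\P^1}S\quad\text{is sectionwise the truncation }\tau_{\ge p}.
\end{equation}
As $\Omega^n_{\P^1}R_p$ is birational and $\P^1\cong\A^1/\G_m$, we have $\Omega^{n+1}_{\P^1}R_p=0$. Thus $R_p$, like $S$, is right orthogonal to the $(n+1)$-effective objects.

Let $W\subset X\times\Delta^m$ be closed of codimension at least $n$. Remove a closed subset of codimension at least $n+1$ in $X\times\Delta^m$, so that the remaining part $W^\circ$ of $W$ is smooth with trivial normal bundle of rank $n$. By purity, the map $R_p^W(X\times\Delta^m)\to S^W(X\times\Delta^m)$ is identified with the map \eqref{eqn:Cover} on $W^\circ$. Passing to the colimit over $W$ gives
\[
R_p^{(n)}(X,-)\cong\tau_{\ge p}S^{(n)}(X,-).
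\]
Finally, $f_nR_p=R_p$ by corollary~\ref{cor:Effective}. By \eqref{eqn:Coniveau}, the realization of the left-hand side is $R_p(X)$.
\end{proof}

\end{document}
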